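\documentclass[aps,prd,twocolumn,superscriptaddress]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Lower bounds on the mass spectra of doubly charmed tetraquarks $T_{cc}$\\ from charmed baryon and charmonium levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the wide spread of diquark-antidiquark predictions for doubly charmed tetraquarks, we derive lower bounds on their masses which do not depend on the shape of the potential. The bounds apply to the nonrelativistic four-body problem in the $\mathbf{\bar 3}_c\otimes\mathbf{3}_c$ color configuration, with color-additive or flux-tube confinement and with spin-spin forces to all orders. No point-like diquark is assumed and no parameter is fitted. The input consists of the low-lying $\Lambda_c$, $\Sigma_c$ and charmonium levels and the condition $3\le m_c/m_q\le10$. Every isoscalar state is proved to lie above $3958$ MeV, and the $S$-wave isovector states with $J^P=0^+$, $1^+$ and $2^+$ above $4116$, $4138$ and $4181$ MeV, respectively. A solvable model shows that these four bounds are optimal to within $10$ MeV. Weaker bounds are obtained for the three kinds of $P$-wave excitation. In any such model which describes the ordinary hadrons, $T_{cc}(3875)^+$ therefore cannot be a pure $\mathbf{\bar 3}_c\otimes\mathbf{3}_c$ state, and the proposed $IJ^P=10^+$ tetraquark $T_{cc}(3834)$ is excluded by more than $280$ MeV. The same argument limits the binding energy of a pure $\mathbf{\bar 3}_c\otimes\mathbf{3}_c$ $T_{bb}$ to $136$ MeV.
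\end{abstract}

\maketitle

\section{Introduction}\label{intro}
The narrow state $T_{cc}(3875)^+$ was discovered by LHCb a few hundred keV below the $D^{*+}D^0$ threshold~\cite{LHCb}. Its quark content is $cc\bar u\bar d$, and the data favor $IJ^P=01^+$. It has been described as a hadronic molecule, as a compact tetraquark, and as a mixture of the two. In the compact picture, a color-antitriplet $cc$ diquark is bound to a color-triplet light antidiquark. The mass of a compact level also enters coupled-channel analyses as a bare parameter~\cite{Peng}.

Doubly heavy tetraquarks have been studied in potential models for more than forty years~\cite{Ader,Lipkin86,Semay,Janc,Ebert,RVV18}, and the subject remains active~\cite{Man,Weber,Mohan,Galkin,Nefediev}. The predictions for the $\mathbf{\bar 3}_c\otimes\mathbf{3}_c$ states differ widely. Lin, Wang and Zhang~\cite{Lin} computed the spectrum from $1S$ to $2P$ with point-like diquarks in the $AL$ potentials of Ref.~\cite{Semay}, refitting two couplings to $T_{cc}(3875)^+$ and $X(3872)$. They found that the lightest state is an isovector scalar, $T_{cc}(3834)$. Without the refit, the isoscalar state comes out at $3740$ MeV~\cite{Weber}. Mass formulas calibrated on baryons place it close to $3875$ MeV~\cite{KR,Mohan}. A three-body calculation gives $3961$ MeV for the isoscalar state and $4132$ MeV for the isovector scalar~\cite{Kim}. In four-body calculations with particular potentials, binding requires mixing with the $\mathbf{6}_c\otimes\mathbf{\bar 6}_c$ configuration~\cite{RVV18}. Each result rests on a chosen interaction or approximation, and does not tell whether another potential could give a lighter state.

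There have been two main attempts to reduce this model dependence. The first relates tetraquarks to known hadrons. Lipkin~\cite{Lipkin86,Lipkin03} wrote the tetraquark mass as a heavy baryon mass, plus half a quarkonium mass, plus a kinetic term. He assumed a factorized wave function and evaluated the kinetic term as $126$ MeV in a logarithmic potential, which corresponds to $3961$ MeV for $cc\bar u\bar d$. He regarded the result as a variational estimate, that is, an estimate from above. Heavy quark-diquark symmetry gives $3978$ MeV~\cite{EQ} or $3947\pm11$ MeV~\cite{Braaten}, and becomes exact only for infinitely heavy quarks.

The second attempt uses the inequalities of Hall and Post~\cite{HP,Ader,Nussinov,BMRW}, which Richard, Valcarce and Vijande applied to tetraquarks with two-body and three-body subsystems~\cite{RVV18,RVV20}. These are rigorous. Their accurate versions, however, involve subsystems with unphysical quark masses, whose energies have to be computed in a specified potential.

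In this work we combine the two ideas and eliminate the potential. The four-body Hamiltonian is bounded by two charmed baryon Hamiltonians and one charmonium Hamiltonian with enlarged kinetic energies. The effect of this enlargement is then bounded by the physical level spacings alone. Since baryons are used as subsystems, the interaction inside the light antidiquark is arbitrary, and its spin and isospin dependence is read from experiment. The $P$ waves require in addition a uniform bound on recoupling coefficients. To our knowledge, the resulting inequalities, Eqs.~(\ref{eq:main})--(\ref{eq:px}), are new.

The class of models and the proof are presented in Sec.~\ref{model}. The bounds are evaluated and compared with earlier predictions in Sec.~\ref{results}, where their accuracy is also established. Section~\ref{summary} contains a summary.

\section{Constituent quark potential model}\label{model}
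\subsection{Potential Model}\label{ss:pm}
The charm quarks are labeled $1,2$, and the light antiquarks, of mass $m_q$, are labeled $3,4$. The Jacobi coordinates are
\begin{equation}
\begin{gathered}
\vec x=\vec r_2-\vec r_1,\qquad \vec y=\vec r_4-\vec r_3,\\
\vec z=\tfrac12(\vec r_3+\vec r_4-\vec r_1-\vec r_2).
\end{gathered}
\end{equation}
With $\nu=\sqrt{1+m_c/m_q}$, the Hamiltonians of the $\mathbf{\bar 3}_c\otimes\mathbf{3}_c$ tetraquark, the $cqq$ baryon and the $c\bar c$ meson are
\begin{align}
H&=2m_c+2m_q+\frac{p_x^2}{m_c}+\frac{p_y^2}{m_q}+\frac{\nu^2p_z^2}{4m_c}+V_T,\label{eq:ham}\\
H_B&=m_c+2m_q+\frac{p_y^2}{m_q}+a_Bk^2+V_B,\label{eq:hb}\\
H_M&=2m_c+\frac{p_x^2}{m_c}+V_M.\label{eq:hm}
\end{align}
Here $\vec k$ is conjugate to the vector $\vec\xi$ from the charm quark to the center of the light pair, and
\begin{equation}
a_B=\frac1{2m_c}+\frac1{4m_q}=\frac{\nu^2+1}{4m_c}.
\end{equation}

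The potentials are local and confining, and may be matrices in spin and isospin. They respect the exchange symmetries, and they conserve parity, isospin $I$, total orbital angular momentum $L$ and total spin $S$. Spin-spin forces are thus included to all orders. Spin-orbit and tensor forces are omitted, as in the $AL$ potentials. To first order they shift neither an $S$-wave level nor the centroid of a multiplet.

The only relation required among the three potentials is
\begin{equation}\label{eq:cond}
V_T\ge\tfrac12\left[V_B(1,3,4)+V_B(2,3,4)+V_M(1,2)\right].
\end{equation}
It holds for the following interactions and for their sums.

(i) Let the pair interaction be $-\frac{3}{16}\vec\lambda_i\cdot\vec\lambda_j\,v_{ij}$, where $v_{ij}$ has any dependence on distance and flavor and may include a spin-spin term. Then $V_M=v_{12}$ and
\begin{equation}
\begin{gathered}
V_B(i,3,4)=\tfrac12(v_{i3}+v_{i4}+v_{34}),\\
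V_T=\tfrac12(v_{12}+v_{34})+\tfrac14(v_{13}+v_{14}+v_{23}+v_{24}),
\end{gathered}
\end{equation}
so Eq.~(\ref{eq:cond}) is an equality. All the $AL$ and $AP$ potentials~\cite{Semay} are of this type.

(ii) Any further interaction within the light pair, such as meson exchange or an instanton-induced force, enters $V_T$ and $V_B$ with the same strength. It contributes equally to both sides.

(iii) In the flux-tube model, the confining potential is proportional to the length of the shortest connected string network. Consider the double-Y network of the tetraquark, and its three subnetworks which connect $(1,3,4)$, $(2,3,4)$ and $(1,2)$. Together they cover each segment exactly twice, and none is shorter than the minimal network with the same end points. This proves Eq.~(\ref{eq:cond}). A nonnegative energy for each junction preserves the inequality.

The kinetic energy is decomposed in the manner of the optimized Hall-Post method~\cite{BMRW,RVV20}. For $0<w\le1/\sqrt2$, let $t=w/(\nu+w)$ and
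\begin{equation}\label{eq:coord}
\begin{aligned}
\vec\xi_{1,2}&=\vec z\pm\tfrac12\vec x,\\
\vec\zeta_{1,2}&=\pm(1-t)\vec x-2t\vec z,\\
\vec k_{1,2}&=(1-t)\vec p_z\pm2t\vec p_x.
\end{aligned}
\end{equation}
The vector $\vec\xi_i$ joins quark $i$ to the center of the light pair. The inverse relations are $\pm\vec x=\vec\zeta_i+2t\vec\xi_i$ and $\vec z=(1-t)\vec\xi_i-\frac12\vec\zeta_i$. Hence $\vec k_i$ is the momentum conjugate to $\vec\xi_i$ at fixed $\vec\zeta_i$. Expanding the squares gives
\begin{equation}\label{eq:kin}
\frac{p_x^2}{m_c}+\frac{\nu^2p_z^2}{4m_c}
=\frac{(\nu+w)^2}{8m_c}(k_1^2+k_2^2)+\frac{1-w^2}{m_c}p_x^2 .
\end{equation}
Equations~(\ref{eq:cond}) and (\ref{eq:kin}) lead to the operator inequality
\begin{equation}\label{eq:dec}
\begin{aligned}
H\ge{}&\frac12\sum_{i=1,2}\left(H_B^{(i)}+\epsilon_Ba_Bk_i^2\right)\\
&+\frac12\left(H_M+\epsilon_M\frac{p_x^2}{m_c}\right),
\end{aligned}
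\end{equation}
with
\begin{equation}\label{eq:eps}
\epsilon_B=\frac{2w\nu+w^2-1}{\nu^2+1},\qquad \epsilon_M=1-2w^2 .
\end{equation}
The operator $H_B^{(i)}$ is the physical baryon Hamiltonian in the variables $(\vec\xi_i,\vec y)$. It does not act on $\vec\zeta_i$ or on the spin of the other charm quark. Only values of $w$ with $\epsilon_B\ge0$ will be used.

\subsection{Wave Function}\label{ss:wf}
The color wave function is antisymmetric in each pair. By the Pauli principle, the component with $cc$ spin $S_{12}=1$ is even in $\vec x$, and the component with $S_{12}=0$ is odd. The light pair obeys the same condition as in a charmed baryon. Therefore $H_B^{(i)}$ acts on $\Lambda_c$-type states for $I=0$ and on $\Sigma_c$-type states for $I=1$.

The projector on spin $3/2$ of the subsystem $(i,3,4)$ is $\frac13(\vec S_{34}^{\,2}+2\vec s_i\cdot\vec S_{34})$. Its average over $i=1,2$ is
\begin{equation}\label{eq:omega}
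\Omega=\tfrac13\left(\vec S_{34}^{\,2}+\vec S_{12}\cdot\vec S_{34}\right)\ge0 .
\end{equation}
For a vector diquark and a ``bad'' antidiquark, $S_{12}=S_{34}=1$, one has $\Omega=S(S+1)/6$. This is $0$, $1/3$ and $1$ for $S=0$, $1$ and $2$, respectively.

No restriction on the spatial wave function is needed for the main bound. For the $P$-wave bounds we consider the three configurations
\begin{equation}\label{eq:pw}
\Psi_x=\hat x_3\,G,\qquad \Psi_y=\hat y_3\,G,\qquad \Psi_z=\hat z_3\,G,
\end{equation}
where $\hat x_3$ is the third component of $\vec x/|\vec x|$, and so on. The factor $G$ contains the spin and flavor state and is an arbitrary function of the three lengths $x$, $y$, $z$. The $P$-wave states of Ref.~\cite{Lin} are of the type $\Psi_z$. In the other two types, one of the diquarks is excited.

Let $\Pi$ project on zero orbital angular momentum of the subsystem $(1,3,4)$. It averages over simultaneous rotations of $\vec\xi_1$ and $\vec y$ at fixed $\vec\zeta_1$. For normalized states and any $G$, we now show that
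\begin{equation}\label{eq:rec}
\|\Pi\Psi_y\|^2\le\frac19,\qquad \|\Pi\Psi_z\|^2\le\frac1{4(1-t)} .
\end{equation}
The same bounds hold for $(2,3,4)$ by the reflection $\vec x\to-\vec x$.

For $\Psi_y$, expand $G$ in Legendre polynomials of $\hat\xi_1\cdot\hat\zeta_1$. The terms are orthogonal, and only the term of degree one can couple with $\hat y$ to zero angular momentum. The average replaces $(\hat\xi_1\cdot\hat\zeta_1)\,\hat y_3$ by $\frac13(\hat\xi_1\cdot\hat y)(\hat\zeta_1)_3$, whose squared norm is nine times smaller. This gives the first inequality.

For $\Psi_z$, set $t=\sin^2\theta$, $\vec u=\vec x/(2\sin\theta)$ and $\vec v=\vec z/\cos\theta$. The change of variables in Eq.~(\ref{eq:coord}) becomes a rotation in six dimensions,
\begin{equation}
\begin{aligned}
\vec v\,'&\equiv\vec\xi_1=\vec v\cos\theta+\vec u\sin\theta,\\
\vec u\,'&\equiv\vec\zeta_1/\sin2\theta=\vec u\cos\theta-\vec v\sin\theta .
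\end{aligned}
\end{equation}
Since $\Psi_z$ does not depend on $\hat y$, $\Pi$ is simply the average over the direction of $\vec v\,'$.

Write $v=\rho\sin\beta$ and $u=\rho\cos\beta$. At fixed $\rho$ and $y$, $\Psi_z$ is a series in the hyperspherical harmonics with $l_u=0$ and $l_v=1$. There is one such harmonic for each odd degree $2n-1$. The function $\rho^{2n-1}\hat v_3\,\varphi(\beta)/(\sin\beta\cos\beta)$ is harmonic if
\begin{equation}
-\varphi''+\frac{2\varphi}{\sin^2\beta}=(2n+1)^2\varphi .
\end{equation}
The solution which vanishes at $\beta=0$ and $\pi/2$ is
\begin{equation}
\begin{aligned}
\varphi&=-\sin\beta\,\frac{d}{d\beta}\frac{\sin(2n+1)\beta}{\sin\beta}\\
&=4\sin\beta\sum_{j=1}^nj\sin2j\beta .
\end{aligned}
\end{equation}
The harmonic polynomials are therefore
\begin{equation}
Z_n=\rho^{2n-1}\hat v_3f_n(\beta),\quad f_n(\beta)=\sum_{j=1}^n\frac{j\sin2j\beta}{\cos\beta},
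\end{equation}
and $|f_n(\pi/2)|=2\,|\sum_j(-1)^jj^2|=n(n+1)$.

The average $\Pi$ preserves the degree, the harmonicity and the total angular momentum. Hence $\Pi Z_n=\sigma_nZ_n'$, where $Z_n'$ is obtained from $Z_n$ by $(\vec u,\vec v)\to(\vec v\,',\vec u\,')$ and has the same norm on the sphere. The number $\sigma_n$ is a Raynal-Revai coefficient~\cite{RR}. We evaluate both sides at $\vec v\,'=0$, where the average has no effect. There $\vec v=-\vec u\,'\sin\theta$ and $\vec u=\vec u\,'\cos\theta$, so that
\begin{equation}
|\sigma_n|=\frac{|f_n(\theta)|}{|f_n(\pi/2)|}\le\frac{\sum_{j=1}^nj}{n(n+1)\cos\theta}=\frac1{2\cos\theta}.
\end{equation}
Harmonics of different degrees are orthogonal, and the second inequality in Eq.~(\ref{eq:rec}) follows.

\subsection{Matrix Elements}\label{ss:me}
Each bracket in Eq.~(\ref{eq:dec}) has the form $h+\epsilon ap^2$ with $h=ap^2+W$. Here $\vec p=-i\nabla$ is conjugate to a vector $\vec r$, and $W$ commutes with $\vec r$. For the baryon, $\vec r=\vec\xi$ and $W$ includes $p_y^2/m_q$.

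We work in a sector of fixed spin, isospin and their third components, and measure $h$ from its lowest eigenvalue in that sector. Suppose that the normalized ground state $\psi$ has even parity, that $h\ge\delta_-$ on odd states, and that $h\ge\delta_+$ on even states orthogonal to $\psi$. As a bound state of a confining Hamiltonian, $\psi$ has finite moments of $r$.

For a real function $g(\vec r)$, the double commutator $[g,[h,g]]=2a|\nabla g|^2$ gives
\begin{equation}
\langle g\psi|h|g\psi\rangle=a\langle\psi|\,|\nabla g|^2|\psi\rangle .
\end{equation}
Let $d^2=\langle\psi|r^2|\psi\rangle$. Taking for $g$ the three components of $\vec r$, which produce odd states, and then $g=r^2$, we obtain
\begin{equation}\label{eq:sum}
\delta_-d^2\le3a,\qquad \langle r^2\psi|h|r^2\psi\rangle=4ad^2 .
\end{equation}

Now let $\phi$ be any normalized even state, with $e=\langle\phi|h|\phi\rangle$ and $\tau=\langle\phi|ap^2|\phi\rangle$. An integration by parts and the identity $h\,r^2\psi=-a(6+4\vec r\cdot\nabla)\psi$ give
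\begin{equation}
\begin{aligned}
\sum_j\langle\partial_j\phi|r_j\psi\rangle&=-\langle\phi|(3+\vec r\cdot\nabla)\psi\rangle\\
&=-\frac32\langle\phi|\psi\rangle+\frac1{4a}\langle\phi|h|r^2\psi\rangle .
\end{aligned}
\end{equation}
By the Cauchy-Schwarz inequality, the modulus of the left side is at most $d\sqrt{\tau/a}$. Since $h\ge0$, the same inequality and Eq.~(\ref{eq:sum}) bound the last term by $\frac12d\sqrt{e/a}$. Using $d^2/a\le3/\delta_-$, we find
\begin{equation}
|\langle\phi|\psi\rangle|\le\frac{2\sqrt\tau+\sqrt e}{\sqrt{3\delta_-}} .
\end{equation}
The even-parity gap gives $1-|\langle\phi|\psi\rangle|^2\le e/\delta_+$. Therefore
\begin{equation}\label{eq:unc}
1\le\frac{(2\sqrt\tau+\sqrt e)^2}{3\delta_-}+\frac{e}{\delta_+}.
\end{equation}
For $\phi=\psi$ this reduces to the Bertlmann-Martin inequality $\tau\ge\frac34\delta_-$~\cite{BM}. That inequality alone would not suffice, because the ground-state energy is concave in $\epsilon$ and its initial slope gives no lower bound at finite $\epsilon$.

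For $\epsilon>0$, the right side of Eq.~(\ref{eq:unc}) is a quadratic form in $(\sqrt{\epsilon\tau},\sqrt e)$ with the matrix
\begin{equation}\label{eq:mat}
\frac1{3\delta_-}\begin{pmatrix}4/\epsilon&2/\sqrt\epsilon\\2/\sqrt\epsilon&1+3\delta_-/\delta_+\end{pmatrix}.
\end{equation}
Thus $e+\epsilon\tau$ is at least the inverse of the larger eigenvalue, which is
\begin{equation}\label{eq:F}
\begin{gathered}
F(\epsilon;\delta_-,\delta_+)=A-\sqrt{A^2-\tfrac34\epsilon\,\delta_-\delta_+},\\
A=\tfrac12\left(1+\tfrac14\epsilon\right)\delta_++\tfrac38\epsilon\,\delta_- .
\end{gathered}
\end{equation}
The function $F$ increases with both gaps and is homogeneous of degree one in them. The first diagonal element of Eq.~(\ref{eq:mat}) shows that $F\le\frac34\epsilon\delta_-$. For $\epsilon\le4/3$ the odd states, on which $h\ge\delta_-$, therefore satisfy the same bound. As parity is conserved, we have in the whole sector
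\begin{equation}\label{eq:lemma}
h+\epsilon ap^2\ge F(\epsilon;\delta_-,\delta_+),\qquad 0\le\epsilon\le\tfrac43 .
\end{equation}
Both the potential and the mass have disappeared from the right side.

We apply this result to any model whose ordinary hadrons satisfy the following conditions.

(a) The lowest spin-triplet $c\bar c$ multiplet is an $S$ wave of mass $M_\psi$. All other even-parity triplet levels are at least $\Delta_+$ higher. All odd-parity levels, triplet or singlet, are at least $\Delta_-$ higher.

(b) The lowest isoscalar $cqq$ multiplet has $L=0$, spin $1/2$ and mass $M_\Lambda$. All other isoscalar levels are at least $\Delta_0$ higher.

(c) The lowest isovector $cqq$ multiplets with quark spin $1/2$ and $3/2$ have $L=0$ and masses $M_\Sigma\le M_{\Sigma^*}$. In each of these two spin sectors, all other levels are at least $\Delta_1$ higher.

Define $F_B=F(\epsilon_B;\Delta_I,\Delta_I)$, $F_M=F(\epsilon_M;\Delta_-,\Delta_+)$ and
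\begin{equation}
\begin{aligned}
M_0&=M_\Lambda+\tfrac12M_\psi,\\
M_1&=M_\Sigma+\langle\Omega\rangle(M_{\Sigma^*}-M_\Sigma)+\tfrac12M_\psi .
\end{aligned}
\end{equation}
Equation~(\ref{eq:lemma}) applies to the triplet charmonium and to the three baryon sectors which contain a ground state. Two sectors remain. The isoscalar baryons of spin $3/2$ lie at least $\Delta_0\ge F_B$ above $M_\Lambda$. The spin-singlet $cc$ pair is odd in $\vec x$, so $H_M$ is there at least $\Delta_-\ge F_M$ above $M_\psi$. Inserting these bounds into Eq.~(\ref{eq:dec}), we obtain for every normalized tetraquark state of isospin $I$
\begin{equation}\label{eq:main}
\langle H\rangle\ge M_I+F_B+\tfrac12F_M .
\end{equation}
In particular, this bounds all eigenvalues of $H$.

Conditions (b) and (c) also imply that $H_B$ exceeds the relevant ground-state mass by at least $\Delta_I(1-\Pi)$. For $\Psi_z$ and $\Psi_y$ we drop the nonnegative term with $\epsilon_B$ and use Eq.~(\ref{eq:rec}). For $\Psi_x$ we use $H_M\ge M_\psi+\Delta_-$. The results are
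\begin{align}
\langle H\rangle_z&\ge M_I+\left[1-\frac1{4(1-t)}\right]\Delta_I+\tfrac12F_M,\label{eq:pz}\\
\langle H\rangle_y&\ge M_I+\tfrac89\Delta_I+\tfrac12F_M,\label{eq:py}\\
\langle H\rangle_x&\ge M_I+F_B+\tfrac12\Delta_- .\label{eq:px}
\end{align}

\section{Numerical results}\label{results}
\subsection{Model Parameters}
The input is listed in Table~\ref{tab:in}. All our numbers follow from it through closed formulas. The isovector baryon spectrum is incompletely known, and its lowest established excitation is $\Sigma_c(2800)$. We take $\Delta_1=250$ MeV, which assumes no excited level below $2703$ MeV for quark spin $1/2$ or below $2768$ MeV for quark spin $3/2$.

\begin{table}[htb]
\caption{\label{tab:in}Input masses and gaps (in MeV) from Ref.~\cite{PDG}, rounded down. $P$-wave masses are spin-weighted averages.}
\begin{ruledtabular}
\begin{tabular}{ccc}
Quantity & Origin & Value\\
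\colrule
$M_\psi$ & $J/\psi$ & $3096.9$\\
$\Delta_-$ & $\chi_{cJ}(1P)$, $h_c(1P)$ & $428$\\
$\Delta_+$ & $\psi(2S)$ & $589$\\
$M_\Lambda$ & $\Lambda_c$ & $2286.4$\\
$\Delta_0$ & $\Lambda_c(2595)$, $\Lambda_c(2625)$ & $329$\\
$M_\Sigma$ & $\Sigma_c(2455)$ & $2453.4$\\
$M_{\Sigma^*}$ & $\Sigma_c(2520)$ & $2518.1$\\
$\Delta_1$ & see text & $250$
\end{tabular}
\end{ruledtabular}
\end{table}

The quark masses enter only through their ratio, which is $5.8$ in the $AL$ potentials. We allow $3\le m_c/m_q\le10$, that is, $2\le\nu\le\sqrt{11}$. For $c\ge0$, the condition $\epsilon_B\ge c$ defines an interval in $\nu$, so it is enough to check it at the end points. Since $k_i^2\ge0$, $\epsilon_B$ may then be replaced by $c$ in Eq.~(\ref{eq:dec}).

For Eq.~(\ref{eq:main}) we choose $w=2/5$. Then $\epsilon_M=0.68$, and $\epsilon_B$ equals $0.152$ and $0.151$ at the two end points. With $\epsilon_B=0.15$,
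\begin{equation}
\tfrac12F_M=87.9~\mathrm{MeV},\qquad F_B=0.108\,\Delta_I .
\end{equation}
The bounds are, in MeV,
\begin{equation}\label{eq:num}
\begin{aligned}
I=0:\ \langle H\rangle&\ge3834.8+35.5+87.9=3958.2,\\
I=1:\ \langle H\rangle&\ge4001.8+27.0+87.9+64.7\langle\Omega\rangle\\
&=4116.7+64.7\langle\Omega\rangle .
\end{aligned}
\end{equation}

For Eqs.~(\ref{eq:pz}) and (\ref{eq:py}) we choose $w=1/4$. Then $\epsilon_B>0$, $t\le1/9$, $\epsilon_M=7/8$ and $\frac12F_M=104.8$ MeV, and the square bracket in Eq.~(\ref{eq:pz}) is at least $23/32$. For Eq.~(\ref{eq:px}) we choose $w=1/\sqrt2$. Then $\epsilon_B\ge1/3$, which gives $F_B=(4-\sqrt7)\Delta_I/6$.

The $S$-wave bounds depend little on the uncertain parts of the input. Suppose that only $m_c\ge m_q$ is known, and that no information on baryon excitations is used. One still has $\epsilon_B\ge0$ at $w=2/5$, so Eq.~(\ref{eq:main}) holds with $F_B=0$. This gives $3922$ MeV for $I=0$ and $4089$ MeV for $I=1$.

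Suppose instead that a model misses every input level by up to $20$ MeV. Then $M_I$ decreases by at most $30$ MeV and each gap by at most $40$ MeV. By homogeneity and monotonicity, $F_B+\frac12F_M$ decreases by at most $15$ MeV. The isoscalar bound is still $3913$ MeV.

\subsection{Mass Spectra of doubly charmed tetraquarks}
The lower bounds are presented in Table~\ref{tab:res}. The first row applies to every isoscalar state. The isovector $^1S_0$ row applies to every isovector state, and the $^5S_2$ row to every isovector state with $S=2$. The isovector $^3S_1$ row applies to $S_{12}=S_{34}=S=1$ with any spatial wave function. The $P$-wave rows apply to the configurations in Eq.~(\ref{eq:pw}). The $2S$ and $2P$ levels obey the bounds of the corresponding $1S$ and $1P$ levels.

\begin{table*}[htb]
\caption{\label{tab:res}Lower bounds (in MeV, rounded down) on the masses of doubly charmed tetraquarks in the $\mathbf{\bar 3}_c\otimes\mathbf{3}_c$ configuration. The column ``Oscillator'' gives the exact levels of the model in Eq.~(\ref{eq:osc}), which no bound from the same assumptions can exceed. The last three columns are earlier predictions.}
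\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$I$ & $^{2S+1}L_J$ & $J^P$ & Equation & Lower bound & Oscillator & Ref.~\cite{Lin}, Set I & Ref.~\cite{Weber} & Ref.~\cite{Kim}\\
\colrule
$0$ & $^3S_1$ & $1^+$ & (\ref{eq:main}) & $3958$ & $3967$ & $3875$ & $3740$ & $3961$\\
$0$ & $^3P_J$ ($\Psi_z$) & $(0,1,2)^-$ & (\ref{eq:pz}) & $4176$ & $4261$ & $4275$--$4305$ & $4135$ & $4253$\\
$0$ & $^1P_1$ ($\Psi_x$) & $1^-$ & (\ref{eq:px}) & $4123$ & $4303$ & & $3939$ & \\
$0$ & $^{1,3,5}P_J$ ($\Psi_y$) & $(0,1,2,3)^-$ & (\ref{eq:py}) & $4232$ & $4296$ & & $4054$ & \\
\colrule
$1$ & $^1S_0$ & $0^+$ & (\ref{eq:main}) & $4116$ & $4125$ & $3834$ & & $4132$\\
$1$ & $^3S_1$ & $1^+$ & (\ref{eq:main}) & $4138$ & $4147$ & $3908$ & & $4151$\\
$1$ & $^5S_2$ & $2^+$ & (\ref{eq:main}) & $4181$ & $4190$ & $4055$ & & $4185$\\
$1$ & $^1P_1$ ($\Psi_z$) & $1^-$ & (\ref{eq:pz}) & $4286$ & $4349$ & $4335$ & & $4423$\\
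$1$ & $^3P_J$ ($\Psi_z$) & $(0,1,2)^-$ & (\ref{eq:pz}) & $4307$ & $4370$ & $4351$--$4417$ & & $4430$\\
$1$ & $^5P_J$ ($\Psi_z$) & $(1,2,3)^-$ & (\ref{eq:pz}) & $4351$ & $4414$ & $4380$--$4432$ & & $4442$
\end{tabular}
\end{ruledtabular}
\end{table*}

To see how far the bounds could be improved, consider the potentials
\begin{equation}\label{eq:osc}
\begin{aligned}
V_M&=C_M+\tfrac14m_c\Delta_-^2x^2,\\
V_B&=C_B+\frac{\Delta_I^2}{4a_B}\xi^2+\tfrac14m_q\Delta_I^2y^2,
\end{aligned}
\end{equation}
with $V_T$ defined by equality in Eq.~(\ref{eq:cond}). The constant $C_M$ is fixed by $M_\psi$. The constant $C_B$ is fixed by $M_\Lambda$ for $I=0$, and by $M_\Sigma$ and $M_{\Sigma^*}$ in the two spin sectors with $I=1$. This model satisfies (a)--(c), since $2\Delta_->\Delta_+$.

As $\frac12(\xi_1^2+\xi_2^2)=z^2+\frac14x^2$, the tetraquark separates into three oscillators with $\omega_y=\Delta_I$ and
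\begin{equation}
\omega_x^2=\frac{\Delta_-^2}2+\frac{\Delta_I^2}{\nu^2+1},\qquad \omega_z^2=\frac{\nu^2\Delta_I^2}{\nu^2+1}.
\end{equation}
Its $S$-wave masses are exactly
\begin{equation}
M_I+\tfrac32\left(\omega_x+\omega_z-\Delta_I-\tfrac12\Delta_-\right).
\end{equation}
At $\nu=2$, the second term is $131.7$ MeV for $I=0$ and $123.4$ MeV for $I=1$. The corresponding terms in Eq.~(\ref{eq:num}) are $123.4$ MeV and $114.9$ MeV. Thus the lowest mass attainable in the whole class of models is determined to within $10$ MeV for each of the four $S$-wave states. For the $P$ waves the remaining interval is $60$--$85$ MeV, except for $\Psi_x$, where it is $180$ MeV.

The four $1S$ masses of Ref.~\cite{Lin} lie below the bounds by $83$, $282$, $230$ and $126$ MeV. The largest deficit is that of $T_{cc}(3834)$. The two-body Hamiltonian of Ref.~\cite{Lin} is not itself of the form (\ref{eq:ham}), so this does not indicate an error in its solution. It shows that these masses cannot arise from any quark interaction in our class which also describes the hadrons in Table~\ref{tab:in}, however the couplings are refitted. The $1P$ masses of Ref.~\cite{Lin} are allowed. The four levels of Ref.~\cite{Weber}, which was concerned with their ordering rather than their absolute values, are also below the bounds. The three-body results of Ref.~\cite{Kim} satisfy them, and their $S$-wave masses are only $3$--$16$ MeV higher.

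Every $S$-wave bound is above the corresponding $DD$, $DD^*$ or $D^*D^*$ threshold. In particular, $T_{cc}(3875)^+$ cannot be a pure $\mathbf{\bar 3}_c\otimes\mathbf{3}_c$ state. The need for color mixing, found numerically for particular potentials~\cite{RVV18}, holds for all potentials considered here.

The amount of mixing is also constrained. Consider a bound state of mass $M$ in the full color space, whose Hamiltonian has $H$ as its $\mathbf{\bar 3}_c\otimes\mathbf{3}_c$ block. Let the two color components have probabilities $P_3$, $P_6$ and mean energies $E_3$, $E_6$. Projecting the Schr\"odinger equation on each component and eliminating the off-diagonal element gives
\begin{equation}
P_3(E_3-M)=P_6(E_6-M).
\end{equation}
For $T_{cc}(3875)^+$ one has $E_3-M\ge83$ MeV. A sextet probability below $10\%$ would then require $E_6$ to be more than $740$ MeV above the state.

Finally, Eq.~(\ref{eq:main}) applies without change to $bb\bar u\bar d$. The input is $M_{\Lambda_b}=5619.5$ MeV, $M_\Upsilon=9460.4$ MeV and $(\Delta_-,\Delta_+,\Delta_0)=(438,562,297)$ MeV~\cite{PDG}. For $8\le m_b/m_q\le24$ and $w=1/4$, one has $\epsilon_B\ge0.056$. This gives $F_B=12.3$ MeV and $\frac12F_M=106.3$ MeV, so that
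\begin{equation}
M(T_{bb},I=0)\ge10468~\mathrm{MeV}.
\end{equation}
A pure $\mathbf{\bar 3}_c\otimes\mathbf{3}_c$ state is thus bound by at most $136$ MeV relative to the $\bar B\bar B^*$ threshold at $10604$ MeV. The $115$ MeV of Ref.~\cite{Kim} and the recent lattice value of about $75$ MeV~\cite{Hoffmann} are within this limit. The $215$ MeV of Ref.~\cite{KR} cannot be reached in these models without color mixing.

\section{Summary}\label{summary}
In this work, the $\mathbf{\bar 3}_c\otimes\mathbf{3}_c$ doubly charmed tetraquark is treated as a four-body system with an unspecified potential. Its Hamiltonian is bounded from below by two charmed baryon Hamiltonians and one charmonium Hamiltonian, and the remaining kinetic energy is bounded by their level spacings. The resulting inequalities contain only ordinary hadron masses and a loosely constrained quark mass ratio.

The isoscalar states lie above $3958$ MeV. The $S$-wave isovector states with $J^P=0^+$, $1^+$ and $2^+$ lie above $4116$, $4138$ and $4181$ MeV. These bounds are optimal to within $10$ MeV under the stated assumptions. The $P$-wave excitations between the diquark and the antidiquark lie above $4176$ MeV for $I=0$ and above $4286$ MeV for $I=1$. No model in this class has a diquark-antidiquark state $T_{cc}(3834)$, and none describes $T_{cc}(3875)^+$ without a further color component. A bare $\mathbf{\bar 3}_c\otimes\mathbf{3}_c$ level taken from such a model is more than $80$ MeV above the $D^{*+}D^0$ threshold.

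The bounds are statements about nonrelativistic quark models which satisfy Eq.~(\ref{eq:cond}), and they are not inequalities of QCD. Relativistic kinematics, fine-structure forces beyond first order, and attractive many-body forces which violate Eq.~(\ref{eq:cond}) are not covered. Coupling to the sextet or meson-meson channels can move a physical pole below the bounds. The $P$-wave bounds are not shown to be sharp, and no separate bounds have been obtained for radial excitations. A better knowledge of the excited $\Sigma_c$ baryons would fix the gap $\Delta_1$ and make the isovector bounds more precise.

\end{document}
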